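\documentclass[11pt]{amsproc}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\SU{{\rm SU}}
\def\PU{{\rm PU}}
\def\U{{\rm U}}
\def\F{{\mathbf F}}

\title[Chern classes and equations over groups]{Chern classes and the Klyachko--Thom theorem on equations over groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klyachko and Thom proved that a two-variable equation over a hyperlinear group is solvable whenever its content lies outside $[\F_2,[\F_2,\F_2]]$, and that over a finite group it is solvable in a finite overgroup. We give a short proof of both assertions and of the underlying theorem on equations in $\SU(p)$. The $p$-local homotopy theory of the original argument is replaced by the formula for the Chern classes of a tensor product with a line bundle.
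\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note concerns a topological way of solving equations in groups. Its model is the winding number proof of the fundamental theorem of algebra: one deforms the lower coefficients of a polynomial to zero and computes an invariant of the monomial that remains. Gerstenhaber and Rothaus \cite{GR} treated equations with coefficients in a unitary group in the same manner. Here the coefficients are deformed to the identity matrix, and what remains is an element of a free group, the content of the equation. For a single equation, their method succeeds when the content lies outside the commutator subgroup. Klyachko and Thom \cite{KT} reached the next layer of the lower central series. They showed that a word map whose content is a commutator can be detected in mod $p$ cohomology, provided that it is viewed as a map $\PU(p)\times\PU(p)\to\SU(p)$. Their computation, which builds on work of Kishimoto and Kono \cite{KK}, requires localization of spaces, the $p$-local decomposition of $\SU(p)$ into spheres, a splitting of suspended lens spaces, homotopy groups of spheres, and Bott's results on Samelson products.

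We prove the theorems of Klyachko and Thom without these tools. A map $X\to\U(n)$ defines a vector bundle on $S^1\times X$, and \emph{conjugating the map by a map $X\to\PU(n)$ tensors this bundle with a line bundle}. A word in the commutator subgroup of the free group on $a,b$ is a product of conjugates of powers of $b$ by powers of $a$. Its effect on cohomology can therefore be read off from the Chern classes of a tensor product. From topology we use only the cohomology rings of $\U(n)$ and $\SU(n)$, the K\"unneth formula, the Gysin sequence and the formal properties of Chern classes. All primes, including $p=2$, are handled together.

\vspace{0.2cm}

Section \ref{results} states the theorems and describes earlier work. The computation with Chern classes is carried out in Section \ref{topology}. In Section \ref{solving} we deduce the theorems and compare the computation with its predecessors.

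\section{The main results} \label{results}

\subsection{Equations and their content}
Let $\F_2$ be the free group on $a,b$, and write $[a,b]=aba^{-1}b^{-1}$. An \emph{equation} with coefficients in a group $G$ is an element $w\in G\ast\F_2$. A \emph{solution} in a group $H\supseteq G$ is a pair $(A,B)\in H\times H$ with $w(A,B)=1$, and $w$ is \emph{solvable over} $G$ if it has a solution in some such $H$. Deleting the coefficients from $w$ leaves its \emph{content} $\varepsilon(w)\in\F_2$.

The quotient $\F_2/[\F_2,[\F_2,\F_2]]$ is the integral Heisenberg group, whose commutator subgroup is central and infinite cyclic with generator $[a,b]$. Hence each $v\in[\F_2,\F_2]$ determines a unique integer $k(v)$ with
$$v\equiv[a,b]^{k(v)} \mod [\F_2,[\F_2,\F_2]].$$
Thus $v\in[\F_2,[\F_2,\F_2]]$ means that $k(v)=0$, and $v\in[\F_2,\F_2]^p[\F_2,[\F_2,\F_2]]$ means that $p$ divides $k(v)$.

\subsection{Statement of the main results}
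We prove the two main theorems of \cite{KT}. The definition of a hyperlinear group is recalled in Section \ref{hyper}.

\begin{theorem}[Klyachko--Thom] \label{main}
Let $G$ be hyperlinear, and let $w\in G\ast\F_2$ satisfy $\varepsilon(w)\notin[\F_2,[\F_2,\F_2]]$. Then $w$ is solvable over $G$. If $G$ is finite, then $w$ has a solution in a finite group containing $G$.
\end{theorem}

\begin{theorem}[Klyachko--Thom] \label{sup}
For a prime $p$, every $w\in\SU(p)\ast\F_2$ with
$$\varepsilon(w)\notin[\F_2,\F_2]^p[\F_2,[\F_2,\F_2]]$$
has a solution in $\SU(p)$.
\end{theorem}

The first assertion of Theorem \ref{main} has since been generalized. Nitsche and Thom \cite{NT} proved it for every non-trivial content, by combining the Gerstenhaber--Rothaus theorem for systems with wreath products and the asphericity of torsion-free one-relator presentations. A recent preprint of OpenAI \cite{OAI} presents a proof of Howie's conjecture on non-singular systems, which by \cite{NT} removes the hypothesis of hyperlinearity as well. This route produces infinite overgroups, and Nitsche and Thom point out that it does not reach the assertion about finite groups. Nor does it give Theorem \ref{sup}. For these two statements we know of no earlier proof other than that of \cite{KT}.

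We keep the outline of \cite{KT}. Deforming the coefficients is the idea of Gerstenhaber and Rothaus, and the passage to hyperlinear groups is due to Pestov \cite{Pe}. Dividing by the center, testing the top class of $\SU(p)$ modulo $p$, and concluding with Mal'cev's theorem are all taken from Klyachko and Thom. Our contribution is the computation of the pullback of that class through Lemma \ref{conj}. No result of \cite{KT}, \cite{NT} or \cite{OAI} is used.

\section{The topology of $\U(n)$ and $\PU(n)$} \label{topology}

In this section $X$ is a compact manifold, and maps from $X$ to a group are multiplied pointwise. Cohomology has integer coefficients unless stated otherwise. Classes and bundles keep their names when they are pulled back from a factor to a product, and so do classes reduced modulo $p$.

\subsection{The cohomology of $\U(n)$}
A map $f\colon X\to\U(n)$ defines a vector bundle of rank $n$ on $S^1\times X$, namely
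$$E_f=\bigl([0,1]\times X\times\C^n\bigr)\big/\bigl((1,z,\xi)\sim(0,z,f(z)\xi)\bigr).$$
Fix a generator $\sigma$ of $H^1(S^1)$, so that $H^*(S^1\times X)=H^*(X)\oplus\sigma H^*(X)$. Since $E_f$ is trivial on $\{0\}\times X$, its Chern classes have the form
$$c_i(E_f)=\sigma\, x_i(f),\qquad 1\leq i\leq n,$$
for unique classes $x_i(f)\in H^{2i-1}(X)$. By naturality, $x_i(f)=f^*x_i$, where $x_i:=x_i({\rm id}_{\U(n)})$. In particular, $x_i(f)$ depends only on the homotopy class of $f$. Up to sign, the $x_i$ are the cohomology suspensions of the universal Chern classes, that is, the usual generators in the following classical theorem.

\begin{theorem}[Borel, see \cite{Bo53}] \label{borel}
The ring $H^*(\U(n))$ is the exterior algebra on $x_1,\dots,x_n$, and $H^*(\SU(n))$ is the exterior algebra on the restrictions of $x_2,\dots,x_n$. The same holds with coefficients in $\Z/p\Z$.
\end{theorem}

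These generators are primitive: for $f,f'\colon X\to\U(n)$ we have
\begin{equation} \label{addx}
x_i(ff')=x_i(f)+x_i(f').
\end{equation}
Indeed, $ff'\oplus 1_n=(f\oplus 1_n)(f'\oplus 1_n)$ is homotopic in $\U(2n)$ to $(f\oplus 1_n)(1_n\oplus f')=f\oplus f'$, so \eqref{addx} follows from the Whitney sum formula and $\sigma^2=0$.

\subsection{A line bundle on $\PU(n)$}
Let $\PU(n)$ be the quotient of $\U(n)$ by the scalar matrices. Let $L$ be the line bundle on $\PU(n)$ whose fibre over the class of $A$ is the line $\C A\subseteq M_n(\C)$. Its unit circle bundle is $\U(n)\to\PU(n)$. Put $y:=c_1(L)$ and, for a map $g\colon X\to\PU(n)$, put $y(g):=g^*y$. Matrix multiplication gives an isomorphism $g^*L\otimes h^*L\cong(gh)^*L$, and hence
\begin{equation} \label{addy}
y(gh)=y(g)+y(h).
\end{equation}

We need one fact about the cohomology of $\PU(p)$. It is part of Borel's computation \cite{Bo54}, but Hopf's classical argument for primitive classes gives it directly.

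\begin{lemma} \label{height}
If $p$ is prime, then $y^{p-1}\neq0$ in $H^*(\PU(p),\Z/p\Z)$.
\end{lemma}
\begin{proof}
Take coefficients in $\Z/p\Z$. The Gysin sequence of $\U(p)\to\PU(p)$ contains
$$0\to H^1(\PU(p))\to H^1(\U(p))\to H^0(\PU(p))\stackrel{y}{\longrightarrow}H^2(\PU(p)).$$
As $\pi_1(\PU(p))=\Z/p\Z$ and $\pi_1(\U(p))=\Z$, the first two groups both have order $p$. So the map between them is bijective, the next map is zero, and $y\neq0$.

Now let $g_1,\dots,g_{p-1}\colon\PU(p)^{p-1}\to\PU(p)$ be the projections. By \eqref{addy}, their product pulls $y^{p-1}$ back to $(y(g_1)+\dots+y(g_{p-1}))^{p-1}$. The K\"unneth component of this class in multidegree $(2,\dots,2)$ is $(p-1)!\cdot y\otimes\dots\otimes y\neq0$.
\end{proof}

\subsection{Conjugation and word maps}
Scalars act trivially by conjugation, so $\PU(n)$ acts on $\U(n)$. The next lemma describes this action in cohomology and is the key step.

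\begin{lemma} \label{conj}
For maps $f\colon X\to\U(n)$ and $g\colon X\to\PU(n)$, we have $E_{gfg^{-1}}\cong g^*L\otimes E_f$. Consequently, for $2\leq i\leq n$,
$$x_i(gfg^{-1})\equiv x_i(f)+(n-i+1)\,y(g)\,x_{i-1}(f) \mod y(g)^2H^*(X).$$
\end{lemma}
\begin{proof}
Over $(t,z)\in[0,1]\times X$, consider the linear isomorphism
$$L_{g(z)}\otimes\C^n\to\C^n,\qquad M\otimes\xi\mapsto M\xi.$$
Every matrix $M\in L_{g(z)}$ satisfies $Mf(z)=(gfg^{-1})(z)\,M$. So these isomorphisms carry the gluing map $1\otimes f$ to the gluing map $gfg^{-1}$, which proves the first claim.

Tensoring with $g^*L$ adds $y(g)$ to each Chern root, which gives the standard formula
$$c_i(g^*L\otimes E_f)=\sum_{j=0}^{i}\binom{n-j}{i-j}\,y(g)^{i-j}\,c_j(E_f).$$
Comparing the components in $\sigma H^*(X)$, we find
$$x_i(gfg^{-1})=\sum_{j=1}^{i}\binom{n-j}{i-j}\,y(g)^{i-j}\,x_j(f).$$
The terms with $j\leq i-2$ are divisible by $y(g)^2$.
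\end{proof}

Let $w\in\SU(n)\ast\F_2$ have its content in $[\F_2,\F_2]$. Both variables then have exponent sum zero. Hence, for $A,B\in\U(n)$, the matrix $w(A,B)$ has determinant one and does not change when $A$ or $B$ is multiplied by a scalar. We may therefore regard $w$ as a map
\begin{equation} \label{wordmap}
w\colon\PU(n)\times\U(n)\to\SU(n)\subseteq\U(n).
\end{equation}
In the cohomology of $\PU(n)\times\U(n)$, the class $y$ comes from the first factor and the classes $x_i$ come from the second.

\begin{corollary} \label{word}
Let $v\in[\F_2,\F_2]$ and $2\leq i\leq n$. In $H^*(\PU(n)\times\U(n))$ we have
$$x_i(v)\equiv k(v)\,(n-i+1)\,y\,x_{i-1} \mod (y^2).$$
\end{corollary}
\begin{proof}
Since both exponent sums vanish, we can write
$$v=\prod_{j=1}^{s}a^{m_j}b^{e_j}a^{-m_j}\qquad\mbox{with}\qquad\sum_j e_j=0.$$
In the Heisenberg group $a^mb^ea^{-m}=[a,b]^{me}b^e$, so that $\sum_j m_je_j=k(v)$. Now read $a$ and $b$ as the two projections of $\PU(n)\times\U(n)$. By \eqref{addx} and \eqref{addy}, we have $x_i(b^e)=e\,x_i$ and $y(a^m)=m\,y$ for all $e,m\in\Z$. Thus \eqref{addx} and Lemma \ref{conj} give, modulo $(y^2)$,
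\[
x_i(v)\equiv\sum_j\bigl(e_j\,x_i+(n-i+1)\,m_je_j\,y\,x_{i-1}\bigr)=k(v)\,(n-i+1)\,y\,x_{i-1}.\qedhere
\]
\end{proof}

\section{Solvability of equations} \label{solving}

\subsection{Hyperlinear groups} \label{hyper}
We give $\U(n)$ the bi-invariant metric $d$ defined by $d(A,B)^2=\frac1n\sum_{i,j}|A_{ij}-B_{ij}|^2$.

\begin{definition} \label{defhyp}
A group $G$ is \emph{hyperlinear} if, for each finite $S\subseteq G$ and each $\delta>0$, there are $n\geq1$ and a map $\varphi\colon G\to\U(n)$ with
$$d(\varphi(gh),\varphi(g)\varphi(h))<\delta\quad(g,h\in S),\qquad d(\varphi(g),1_n)>1\quad(g\in S\setminus\{1\}).$$
\end{definition}

As in \cite{KT}, a routine adjustment lets us use special unitary groups of large prime degree.

\begin{proposition} \label{embed}
Let $N$ be an integer. Every finite group embeds in $\SU(p)$ for some prime $p>N$. Every hyperlinear group embeds in a quotient of a product $\prod_{\lambda}\SU(p_\lambda)$, where all $p_\lambda$ are primes greater than $N$.
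\end{proposition}
\begin{proof}
For a prime $p>n$, write $p-1=qn+r$ with $0\leq r<n$. Then
$$\iota_p(A)=A^{\oplus q}\oplus(\det A)^{-q}\oplus 1_r$$
defines an injective homomorphism $\U(n)\to\SU(p)$. Applying it to the regular representation settles the finite case.

For $A,B\in\U(n)$, the numbers $d(\iota_pA,\iota_pB)^2$ and $\frac{qn}{p}\,d(A,B)^2$ differ by at most $4/p$. So $d(\iota_pA,\iota_pB)\to d(A,B)$ as $p\to\infty$, and the finitely many strict inequalities in Definition \ref{defhyp} hold for $\iota_p\circ\varphi$ once $p$ is large. For each pair $\lambda=(S,\delta)$ we thus obtain a prime $p_\lambda>N$ and a map $\varphi_\lambda\colon G\to\SU(p_\lambda)$ satisfying them. Direct the pairs by increasing $S$ and decreasing $\delta$. By bi-invariance, the families $(A_\lambda)$ with $\lim_\lambda d(A_\lambda,1)=0$ form a normal subgroup of $\prod_\lambda\SU(p_\lambda)$. Modulo this subgroup, $g\mapsto(\varphi_\lambda(g))_\lambda$ is a homomorphism by the first inequality and is injective by the second.
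\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{sup}]
Put $v=\varepsilon(w)$. Moving each coefficient to $1$ along a path in $\SU(p)$ gives a homotopy from the word map of $w$ to that of $v$.

Suppose first that $v\notin[\F_2,\F_2]$; this is the case of Gerstenhaber and Rothaus. One of the variables, say $b$, has exponent sum $e\neq0$. The self-map $B\mapsto w(1,B)$ of $\SU(p)$ is homotopic to $B\mapsto B^e$, which by \eqref{addx} multiplies the top class $x_2\cdots x_p$ by $e^{p-1}$. So it has non-zero degree and takes the value $1$.

Now suppose that $v\in[\F_2,\F_2]$, so that $k=k(v)$ is prime to $p$. Regard $w$ and $v$ as homotopic maps $\PU(p)\times\U(p)\to\SU(p)$, as in \eqref{wordmap}, and take coefficients in $\Z/p\Z$. Multiplying the formulas of Corollary \ref{word} for $i=2,\dots,p$, we obtain
\begin{equation} \label{top}
w^*(x_2\cdots x_p)=x_2(v)\cdots x_p(v)\equiv k^{p-1}\,(p-1)!\;y^{p-1}\,x_1\cdots x_{p-1} \mod (y^p).
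\end{equation}
The product on the right is non-zero by Lemma \ref{height}, Theorem \ref{borel} and the K\"unneth formula. It has degree $2p-2$ in the first factor, so no multiple of $y^p$ can cancel it. Hence $w^*$ is non-zero on the top cohomology group of $\SU(p)$. On the other hand, $\SU(p)\setminus\{1\}$ is a connected non-compact manifold, so its cohomology vanishes in that degree. Therefore $w$ does not factor through $\SU(p)\setminus\{1\}$, that is, $w(A,B)=1$ for some $A,B\in\U(p)$. Multiplying $A$ and $B$ by suitable scalars puts them in $\SU(p)$ without changing $w(A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=|k(\varepsilon(w))|$ if $\varepsilon(w)\in[\F_2,\F_2]$, and $N=1$ otherwise. By hypothesis $N\neq0$. So, for each prime $p>N$, Theorem \ref{sup} applies to all equations over $\SU(p)$ with content $\varepsilon(w)$.

Embed $G$ in a quotient $H$ of $\prod_\lambda\SU(p_\lambda)$ as in Proposition \ref{embed}, and lift the coefficients of $w$ to the product. In each coordinate we get an equation with content $\varepsilon(w)$, which has a solution in $\SU(p_\lambda)$. Together these solve the lifted equation, and their image solves $w$ in $H$.

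If $G$ is finite, embed it in $\SU(p)$ for a prime $p>N$ and choose a solution $(A,B)$ there. By Mal'cev's theorem \cite{Ma}, every finitely generated linear group is residually finite. Hence $\langle G,A,B\rangle$ has a finite quotient in which $G$ embeds, and the images of $A$ and $B$ solve $w$ in that quotient.
\end{proof}

\subsection{Related results}

\begin{remark}
For odd $p$, the classes $x_2,\dots,x_{p-1}$ on $\SU(p)$ come from the mod $p$ cohomology of $\PU(p)$. Hamanaka, Kishimoto and Kono \cite{HKK} computed the leading terms of their images under the commutator map from the coproduct formula of Baum and Browder \cite{BB}. For $v=[a,b]$ and $i<n=p$, Corollary \ref{word} is the counterpart of their formula on $\PU(p)\times\U(p)$. The last class $x_p$ does not come from $\PU(p)$, and this is what leads to $p$-local homotopy theory in \cite{KT}. In Lemma \ref{conj} only the conjugating map is projective, so $x_p$ needs no separate treatment.

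Two of our ingredients are familiar from other settings. The operator $c_i\mapsto(n-i+1)c_{i-1}$, which comes from tensoring with a line bundle, is a standard tool in the study of $B\PU(n)$; see Crowley and Gu \cite{CG}. Recording a word by its exponents $m_j,e_j$ is Magnus rewriting, and Elkasapy and Thom \cite{ET} use such data for word maps on $\SU(n)$ without coefficients.
\end{remark}

\begin{remark}
The map \eqref{wordmap} factors through $\PU(n)\times\PU(n)$. So \eqref{top} also recovers the homotopical form of the result of \cite{KT}: if $v\in[\F_2,\F_2]$ and $p\nmid k(v)$, then every map homotopic to $v\colon\PU(p)\times\PU(p)\to\SU(p)$ is surjective. If $p\mid k(v)$, then Corollary \ref{word} gives $x_2(v)=0$ modulo $p$, because $y^2$ has degree four. The condition $p\nmid k(v)$ is therefore exactly the condition under which the class in \eqref{top} is non-zero.
\end{remark}

\begin{thebibliography}{99}

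\bibitem{BB} P.~F. Baum and W.~Browder, \emph{The cohomology of quotients of classical groups}, Topology \textbf{3} (1965), 305--336.

\bibitem{Bo53} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. (2) \textbf{57} (1953), 115--207.

\bibitem{Bo54} A.~Borel, \emph{Sur l'homologie et la cohomologie des groupes de Lie compacts connexes}, Amer. J. Math. \textbf{76} (1954), 273--342.

\bibitem{CG} D.~Crowley and X.~Gu, \emph{On $H^*(BPU_n;\Z)$ and Weyl group invariants}, arXiv:2103.03523.

\bibitem{ET} A.~Elkasapy and A.~Thom, \emph{About Got\^o's method showing surjectivity of word maps}, Indiana Univ. Math. J. \textbf{63} (2014), 1553--1565.

\bibitem{GR} M.~Gerstenhaber and O.~S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 1531--1533.

\bibitem{HKK} H.~Hamanaka, D.~Kishimoto and A.~Kono, \emph{Self homotopy groups with large nilpotency classes}, Topology Appl. \textbf{153} (2006), 2425--2429.

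\bibitem{KK} D.~Kishimoto and A.~Kono, \emph{On a conjecture of \=Oshima}, Topology Appl. \textbf{156} (2009), 2189--2192.

\bibitem{KT} A.~Klyachko and A.~Thom, \emph{New topological methods to solve equations over groups}, Algebr. Geom. Topol. \textbf{17} (2017), 331--353.

\bibitem{Ma} A.~I. Mal'cev, \emph{On isomorphic matrix representations of infinite groups}, Mat. Sbornik \textbf{8(50)} (1940), 405--422.

\bibitem{NT} M.~Nitsche and A.~Thom, \emph{Universal solvability of group equations}, J. Group Theory \textbf{25} (2022), 1--10.

\bibitem{OAI} OpenAI, \emph{Nonsingular systems of equations over arbitrary groups}, preprint, October 5, 2026, \url{https://github.com/openai/math}.

\bibitem{Pe} V.~G. Pestov, \emph{Hyperlinear and sofic groups: a brief guide}, Bull. Symbolic Logic \textbf{14} (2008), 449--480.

\end{thebibliography}

\end{document}
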